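\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,stmaryrd,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}_{\mathcal{K}}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Point particles in a viscous fluid with large data]{Long-time asymptotics of point particles in a 1D viscous compressible fluid with large initial data}
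\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many point particles in a 1D viscous compressible fluid, with no restriction on the size of the initial data. Koike's pointwise estimate of the deviation from the diffusion waves, known for small $H^4$ data, is shown to hold for all $H^1$ data that decay like $|x|^{-3/2}$. For more localized data, we expand the particle velocities in the powers $t^{-3/2},t^{-7/4},t^{-15/8},\dots$ and compute every coefficient. In particular, the exact rate is $t^{-7/4}$ when the excess volume vanishes and the total momentum does not. This answers two questions of Koike. The proof applies a Cole--Hopf transformation to corrected primitives of the solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Point particles in a fluid: small data}
A point particle in a one-dimensional fluid hands its momentum over to the fluid and slows down. For the viscous Burgers fluid, V\'azquez and Zuazua~\cite{VZ03} found that its velocity decays like $t^{-1/2}$. In a compressible fluid, sound waves carry the momentum away and the decay is faster. The bound $O(t^{-3/2})$ is due to Liu~\cite{Liu78} in the inviscid case and to Koike~\cite{K21} in the viscous case. The latter work builds on the pointwise theory of Zeng~\cite{Zeng94} and Liu and Zeng~\cite{LZ97}. Koike then showed in~\cite{K22a} that the rate $t^{-3/2}$ is attained exactly when the excess volume and the total momentum are both nonzero, and that the velocity is $O(t^{-7/4})$ otherwise. In~\cite{K22b}, our starting point, he extended these results to several particles by summing the reflections in Green's function.

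More is known when there are no particles. Van Baalen, Popovi\'c, and Wayne~\cite{BPW08} discovered a hierarchy of corrections to the diffusion waves with long algebraic tails. Koike~\cite{K23} proved an expansion in higher-order diffusion waves with pointwise remainder estimates, in which the exponents $2-2^{-k}$ appear. Recently, Li, Song, Wang, and Xu~\cite{LSWX26} estimated the remainder left by the whole hierarchy. All of these results for compressible fluids assume small initial data.

\subsection{Point particles in a fluid: large data}
Two questions were left open in~\cite[Remarks~2.4 and~2.7]{K22a}: whether the bound $O(t^{-7/4})$ is optimal, and whether the theory survives without smallness.

Large solutions without particles exist globally and return to equilibrium by the work of Kanel'~\cite{Kanel68}; for a piston in a bounded domain, see~\cite{MTT17} and its references. The closest quantitative result that we know is that of Li and Liu~\cite{LL26}. They proved the uniform rate $t^{-1/2}$ for large integrable perturbations of a weak viscous contact wave in a heat-conducting gas. A uniform bound, however, measures the sound waves, which are larger than the particle velocities by a factor $t$ or more.

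In this paper, we prove the pointwise estimate of~\cite[Theorem~2.1]{K22b} for data of any size and for any number of particles. In the same generality, we determine the particle velocities up to $O(t^{-2+\eps})$ for well-localized data. The main difficulty is that waiting does not make the problem small. The masses of the diffusion waves are conserved, so the quadratic nonlinearity competes with the viscosity at all times.

We finish this section with the formulation. Section~\ref{sec:main} contains the results, and Section~\ref{sec:proofs} their proofs.

\subsection{Motion of $n$ point particles: Formulation}
We work in the Lagrangian mass coordinate; see~\cite[Section~1.3]{K22b} for the passage from the Eulerian one. The particles have masses $m_j>0$ and occupy fixed points $a_1<\dots<a_n$. Put $\R_*=\R\setminus\{a_1,\dots,a_n\}$ and $\llbracket f\rrbracket(a)=f(a_+)-f(a_-)$. The specific volume $v$, the fluid velocity $u$, and the particle velocities $V_j$ satisfy
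\begin{equation}\label{eq:sys}
\begin{dcases}
v_t-u_x=0,\quad u_t+p(v)_x=\nu(u_x/v)_x, & x\in\R_*,\ t>0,\\
u((a_j)_\pm,t)=V_j(t),\quad m_jV_j'(t)=\llbracket -p(v)+\nu u_x/v\rrbracket(a_j,t), & t>0,\\
(v,u)(x,0)=(v_0,u_0)(x),\quad V_j(0)=u_0(a_j), & x\in\R_*.
\end{dcases}
\end{equation}
We assume that $p\in C^\infty(0,\infty)$, $p'<0$, and $p''(1)\ne0$. Let $c=\sqrt{-p'(1)}$. Measuring $x$ and $m_j$ in units of $\nu/(2c)$, $t$ in units of $\nu/(2c^2)$, $u$ in units of $c$, and $p$ in units of $c^2$, we may assume that
\[
p'(1)=-1,\qquad \nu=2.
\]
We use these units throughout and write $\kappa=p''(1)/2$, $w=v-1$, and $U=(w,u)$.

\section{Main theorems}\label{sec:main}
\subsection{Preliminaries}
The total momentum and the excess volume are
\[
\Pi=\int_\R u_0\,dx+\sum_jm_ju_0(a_j),\qquad \cV=\int_\R(v_0-1)\,dx.
\]
The characteristic components and their masses are
\[
u_\pm=\frac\kappa2(u\mp w),\qquad M_\pm=\frac\kappa2(\Pi\mp\cV).
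\]
The signs $+$ and $-$ correspond to the indices $1$ and $2$ of~\cite{K22b}. Let $H(y,t)=(4\pi t)^{-1/2}e^{-y^2/(4t)}$ and $\cH(y)=\int_{-\infty}^yH(y',1)\,dy'$. For $M\in\R$, put
\[
\bar Z_M=1-(1-e^{-M/2})\cH,\qquad \vartheta_M=-2\bar Z_M'/\bar Z_M.
\]
Note that $\vartheta_{-M}(y)=-\vartheta_M(-y)$. The \textit{diffusion waves}
\[
\theta_\pm(x,t)=t^{-1/2}\vartheta_{M_\pm}\bigl((x\mp t)/\sqrt t\,\bigr)
\]
solve $\theta_t\pm\theta_x+\theta\theta_x=\theta_{xx}$ and have masses $M_\pm$. The weights of~\cite[Theorem~2.1]{K22b} are
\[
\Phi_\pm(x,t)=[(x\mp t)^2+t]^{-3/4}+[|x\pm t|^3+t^2]^{-1/2}.
\]

We next define the coefficients of the expansion. For $1<\alpha<2$, let $\Gamma_\alpha(0)=0$ and
\begin{equation}\label{eq:Gamma}
\Gamma_\alpha(M)=\frac{\alpha}{8(\alpha-1)(1-e^{-M/2})}\int_\R\int_0^\infty\vartheta_M(y)^2e^{-ys-s^2}s^{2-\alpha}\,dsdy\qquad(M\ne0).
\end{equation}
For $k\ge1$, let $\alpha_k=2-2^{-k}$ and
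\begin{equation}\label{eq:coef}
d_1^\pm=\frac14\int_\R\vartheta_{M_\pm}^2\,dy,\qquad d_{k+1}^\pm=\Gamma_{\alpha_k}(\pm M_\pm)\,d_k^\mp,\qquad B_k=\frac{2^{\alpha_k}}{4\kappa}(d_k^+-d_k^-).
\end{equation}

\subsection{Pointwise estimates and the expansion of the velocities}
The first theorem removes the smallness assumption from the pointwise estimate of~\cite[Theorem~2.1]{K22b}. Constants may depend on the initial data.

\begin{thm}\label{thm:1}
Let $v_0-1\in H^1(\R_*)$, $\inf v_0>0$, and $u_0\in H^1(\R)$.
\begin{enumerate}[label=(\roman*)]
\item Problem~\eqref{eq:sys} has a unique global solution with $v>0$ and
\[
U\in C([0,\infty);H^1(\R_*)\times H^1(\R)),\qquad u_x\in L^2(0,\infty;H^1(\R_*)).
\]
It satisfies $C^{-1}\le v\le C$ and is smooth in $t>0$ with values in $H^1(\R_*)\times H^1(\R)$.
\item If $U_0=(v_0-1,u_0)\in L^1(\R)$, then for every integer $k\ge0$,
\[
t^{1/4}\|\partial_t^kU(t)\|_{L^2}+t^{1/2}\|\partial_t^kU(t)\|_{L^\infty}\le C_kt^{-k/2}\qquad(t\ge1).
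\]
\item If $\sup_x(1+|x|)^{3/2}|U_0(x)|<\infty$, then
\[
|u_\pm(x,t)-\theta_\pm(x,t+1)|\le C\Phi_\pm(x,t+1)\qquad(x\in\R_*,\ t\ge0).
\]
In particular, $|V_j(t)|\le C(t+1)^{-3/2}$ for all $j$.
\end{enumerate}
\end{thm}

The second theorem describes the velocities.

\begin{thm}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, let $3/2\le\gamma<2$ and assume that
\begin{equation}\label{eq:data}
\sup_{x\in\R_*}(1+|x|)^\gamma|U_0(x)|<\infty.
\end{equation}
Then, for every $j$, as $t\to\infty$,
\begin{equation}\label{eq:echo}
V_j(t)=\frac\kappa4\int_\R\sgn(x)\,u_x(x,t/2)^2\,dx+O(t^{-\gamma})
\end{equation}
and
\begin{equation}\label{eq:expansion}
V_j(t)=\sum_{k\,:\,\alpha_k<\gamma}B_kt^{-\alpha_k}+O(t^{-\gamma}).
\end{equation}
\end{thm}

The signs of the first two coefficients can be read off from~\eqref{eq:Gamma} and~\eqref{eq:coef}. This gives the following classification.

\begin{cor}\label{cor}
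Assume~\eqref{eq:data} with $7/4<\gamma<2$.
\begin{enumerate}[label=(\roman*)]
\item If $\Pi\cV\ne0$, then $t^{3/2}V_j(t)\to B_1\ne0$, and $\sgn B_1=-\sgn(\kappa\Pi\cV)$.
\item If $\Pi\ne0$ and $\cV=0$, then $t^{7/4}V_j(t)\to B_2\ne0$, and $\sgn B_2=\sgn\Pi$.
\item If $\Pi=0$, then all $B_k$ vanish and $V_j(t)=O(t^{-\gamma})$.
\end{enumerate}
\end{cor}

\subsection{Discussion}
\subsubsection{Comparison with the small data theory}
Apart from smallness, Theorem~\ref{thm:1} drops three assumptions of~\cite[Theorem~2.1]{K22b}: the $H^4$ regularity, the compatibility condition on the stress, and the conditions on the primitives of the data. The case $n=0$ is allowed.

For the velocities,~\cite{K22a,K22b} give two-sided bounds in case~(i) of Corollary~\ref{cor} and the bound $O(t^{-7/4})$ in cases~(ii) and~(iii). Thus the corollary goes further even for one particle and small data. Case~(ii) confirms the rate observed numerically for the Cauchy problem, as reported in~\cite[Remark~2.4]{K22a}. Case~(iii) shows that this rate is not attained when the momentum vanishes.

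\subsubsection{Interpretation}
As a sound wave dissipates energy, it emits a weak wave in the opposite direction. The signal that reaches the particles at time $t$ was emitted at time $t/2$, which explains~\eqref{eq:echo}. Each emitted wave also modifies the dissipation of the other sound wave, which explains the recursion~\eqref{eq:coef}. The number and the masses of the particles enter the coefficients only through $\Pi$.

\subsubsection{Absence of collisions}
The physical distance between neighboring particles is $\int_{a_j}^{a_{j+1}}v\,dx$. By Theorem~\ref{thm:1}(i), it is bounded away from zero uniformly in time, however large the data are.

\section{Proofs}\label{sec:proofs}
The proof has four steps. Step~(i): construct the solution and estimate its time derivatives by the dissipation. Step~(ii): transform each characteristic family into a heat equation with higher-order sources. Step~(iii): deduce decay, first in norm and then pointwise. Step~(iv): derive a closed recursion for the dissipation rates of the two sound waves.

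Several ingredients have precedents. The bound on $v$ follows Kanel'~\cite{Kanel68}. Removing sources of the other family by means of the difference of the speeds is a device of~\cite{LZ97}. Li and Liu~\cite{LL26} use bounded primitives, normal forms, an exponential transformation, and time windows adapted to the amplitude in their large data problem. For small data,~\cite{LSWX26} applies a Cole--Hopf weight to the primitive of the remainder and extracts a Gaussian mode. The end of Section~\ref{sec:decay} is a finite difference version of Schonbek's Fourier splitting~\cite{Schonbek85}.

We write $\|\cdot\|$ for the $L^2(\R)$-norm and $\|\cdot\|_q$ for the $L^q(\R)$-norm. The letter $\eps$ denotes an arbitrarily small positive number, on which constants may depend. The reflection
\begin{equation}\label{eq:refl}
(w,u)(x,t)\mapsto(w,-u)(-x,t)
\end{equation}
preserves the form of~\eqref{eq:sys} and replaces $u_\pm(x,t)$ by $-u_\mp(-x,t)$ and $M_\pm$ by $-M_\mp$. We therefore write most arguments for the $+$ family only.

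\subsection{Global existence and energy estimates}
Let $\mu=dx+\sum_jm_j\delta_{a_j}$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. For a piecewise $H^1$ function $f$, let $\nabla f$ equal $f_x$ on $\R_*$ and $\llbracket f\rrbracket(a_j)/m_j$ at $a_j$. Then
\[
\int g\nabla f\,d\mu=-\int g_xf\,dx\qquad(f\in H^1(\R_*),\ g\in H^1(\R)).
\]
Put $\|f\|_*^2=\|f\|^2+\|\nabla f\|_\mu^2$ and $[f]=\|f\|_\infty+\|\nabla f\|_\mu$. We have $\|fg\|_*\le C[f]\|g\|_*$ and $\|f\|_\infty^2\le C\|f\|\|f\|_*$. Averaging over an interval of length $1/\lambda$ gives
\begin{equation}\label{eq:GN}
\|f\|_\infty^2\le C(\lambda\|f\|^2+\lambda^{-1}\|\nabla f\|_\mu^2)\qquad(0<\lambda\le1).
\end{equation}
In this notation,~\eqref{eq:sys} reads
\begin{equation}\label{eq:sigma}
w_t=u_x,\qquad u_t=\nabla\sigma,\qquad \sigma=p(1)-p(v)+2u_x/v=w+2u_x+N,
\end{equation}
where $N=N_0(w)+\partial_tN_1(w)$ with $N_0=p(1)-p(1+w)-w$ and $N_1=2\log(1+w)-2w$. Both $N_0$ and $N_1$ are $O(w^2)$. Define
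\[
\cE=\|u\|_\mu^2+2\|w\|^2+\|u-2\nabla w\|_\mu^2+\|u_x\|^2,\qquad \cD=\|\nabla w\|_\mu^2+\|u_x\|_*^2.
\]

\begin{prop}\label{prop:global}
Theorem~\ref{thm:1}(i) holds. There is a function $E(t)$, comparable to $\cE(t)$, such that $E'+C^{-1}\cD\le0$. Moreover, $[w]+\|u\|_\infty\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
We use the following result~\cite[Theorems~5.1.1 and~5.2.1]{PS16}. Let $X_1\subset X_0$ be densely embedded Banach spaces. Let $(\mathbb A,\mathbb F)$ be a smooth map from an open subset of $(X_0,X_1)_{1/2,2}$ to $\mathcal L(X_1,X_0)\times X_0$ such that each $\mathbb A(U)$ has maximal $L^2$-regularity. Then $U_t+\mathbb A(U)U=\mathbb F(U)$, with data in that subset, has a unique local solution in $H^1(0,T;X_0)\cap L^2(0,T;X_1)$, and this solution belongs to $C^\infty((0,T);X_1)$.

Take $X_0=H^1(\R_*)\times L^2(\mu)$ and $X_1=H^1(\R_*)\times X$, where $X=\{u\in H^1(\R):u_x\in H^1(\R_*)\}$. For $\inf v>0$, put
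\[
\mathbb A(U)(\hat w,\hat u)=(-\hat u_x,-2\nabla(\hat u_x/v)),\qquad \mathbb F(U)=(0,-\nabla p(v)).
\]
The second component of $\mathbb A(U)$ is the nonnegative self-adjoint operator in $L^2(\mu)$ associated with the form $2\int\hat u_x^2/v\,dx$ on $H^1(\R)$, and its domain is $X$. Since $\mathbb A(U)$ is triangular, it has maximal regularity on bounded intervals. The trace space is $H^1(\R_*)\times H^1(\R)$. This gives local existence, uniqueness, and smoothness in time.

Let $\Psi(v)=\int_1^v(p(1)-p(s))\,ds\ge0$. Since $\partial_t(u-2\nabla\log v)=-\nabla p(v)$, we have
\begin{align*}
\frac d{dt}\Bigl(\frac12\|u\|_\mu^2+\int\Psi(v)\,dx\Bigr)&=-2\int\frac{u_x^2}v\,dx,\\
\frac d{dt}\Bigl(\frac12\|u-2\nabla\log v\|_\mu^2+\int\Psi(v)\,dx\Bigr)&=2\int\nabla\log v\,\nabla p(v)\,d\mu\le0.
\end{align*}
Hence $\|\nabla\log v\|_\mu$ and the measure of $\{|\log v|\ge1\}$ are bounded. Every point is then within a bounded distance of a point where $|\log v|<1$, so $C^{-1}\le v\le C$.

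Next, $\nabla(u_x/v)=\overline{v^{-1}}\,\nabla u_x+\overline{u_x}\,\nabla v^{-1}$, where a bar denotes the mean of the one-sided limits. Testing $u_t=\nabla\sigma$ with $-\nabla u_x$ gives
\[
\frac d{dt}\|u_x\|^2+C^{-1}\|\nabla u_x\|_\mu^2\le C\|\nabla w\|_\mu^2(1+\|u_x\|_\infty^2)\le C\|\nabla w\|_\mu^2+C\|u_x\|\|u_x\|_*.
\]
Adding a large multiple of the two identities yields $E$. The solution is thus bounded in the maximal regularity space on bounded intervals, with $v\ge C^{-1}$, and extends globally. Finally, $\|\nabla w\|_\mu^2+\|u_x\|^2$ and its derivative are bounded by $C\cD\in L^1(0,\infty)$. So it tends to zero, and~\eqref{eq:GN} gives the last assertion.
\end{proof}

The function $v$ gains no regularity in $x$. We therefore work with time derivatives, which also respect the conditions at the particles. Write $U_k=(w_k,u_k)=\partial_t^kU$, and let $\cE_k$ and $\cD_k$ be $\cE$ and $\cD$ evaluated at $U_k$.

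\begin{lem}\label{lem:smooth}
There is $T_0\ge1$ with the following property. If $\tau\ge1$, $t-\tau\ge T_0$, and
\[
\int_{t-\tau}^t(\cD+\|U\|_\infty^3)\,ds\le K\tau^{-1/2},
\]
then $\cE_k(t)\le C_{K,k}\tau^{-k-1/2}$ and $\|U_k(t)\|_\infty\le C_{K,k}\tau^{-(k+1)/2}$ for all $k\ge1$.
\end{lem}

\begin{proof}
Differentiate~\eqref{eq:sigma} $k$ times and regard $\partial_t^kN$ as a source. The three computations above, for the linear system, give
\[
\tfrac12\cE_k'+2\cD_k\le\|\nabla w_k\|_\mu\|\nabla\partial_xu_k\|_\mu+C\cD_k^{1/2}\|\partial_t^kN\|_*.
\]
Hence $\cE_k'+2\cD_k\le C\|\partial_t^kN\|_*^2$. By the chain rule and $\|w_{j+1}\|_*^2\le\cD_j$,
\begin{equation}\label{eq:Nk}
\|\partial_t^kN\|_*^2\le C[w]^2\cD_k+C_k([w]^2+\cD)\cE_k+C_kQ_k,\qquad Q_k=\sum[w_{k_1}]^2\prod_{i=2}^l\|w_{k_i}\|_*^2.
\end{equation}
The sum is over $l\ge2$ and $1\le k_i<k$ with $\sum k_i\in\{k,k+1\}$. The first term comes from $N_1'(w)w_{k+1}$, so its constant is independent of $k$. We choose $T_0$ so that, for later times, it contributes at most $\cD_k/2$ to the energy inequality.

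Put $\lambda=\tau^{-1/2}$, $I_k=[t-2^{-k}\tau,t]$, and $e_k=\|w_k\|_*^2+\|u_k\|_\mu^2$. The hypothesis gives $\int_{I_0}([w]^2+\cD)\le C$ and $\int_{I_0}e_1\le C\lambda$. We prove by induction on $k\ge1$ that
\begin{equation}\label{eq:ind}
\sup_{I_k}\cE_k+\int_{I_k}(\cD_k+e_{k+1})\,ds\le C\lambda^{2k+1}.
\end{equation}
For $1\le j<k$, the induction hypothesis and~\eqref{eq:GN} give $\int_{I_j}[w_j]^2\le C\lambda^{2j}$. Hence $\int_{I_{k-1}}Q_k\le C\lambda^{2k+1}$. Let $\varphi$ vanish at the left end of $I_{k-1}$ and equal $1$ on $I_k$, with $0\le\varphi'\le C\lambda^2$. Integration by parts gives $\cE_k\le Ce_k+(e_k\cD_k)^{1/2}$, and therefore
\[
(\varphi^2\cE_k)'+\varphi^2\cD_k\le C([w]^2+\cD)\varphi^2\cE_k+C\lambda^2e_k+CQ_k.
\]
Gronwall's inequality bounds the terms $\cE_k$ and $\cD_k$ in~\eqref{eq:ind}. The remaining term is bounded by~\eqref{eq:Nk} and $e_{k+1}\le C(\cD_k+\|\partial_t^kN\|_*^2)$.

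At time $t$ we now have $\|\partial_t^kh(v)\|_*\le C\lambda^{k+1/2}$ for all smooth $h$ and $k\ge1$. Since $\sigma=p(1)-p(v)+2\partial_t\log v$, $\nabla\partial_t^k\sigma=u_{k+1}$, and $\partial_xu_k=w_{k+1}$, inequality~\eqref{eq:GN} gives $\|\partial_t^k\sigma\|_\infty+\|u_k\|_\infty\le C\lambda^{k+1}$. Thus $\|\partial_t^kp(v)\|_\infty\le C\lambda^{k+1}$. The difference $\partial_t^kp(v)-p'(v)w_k$ consists of products of at least two $w_{k_i}$ with $\sum k_i=k$, so it is also $O(\lambda^{k+1})$. This bounds $w_k$.
\end{proof}

\subsection{Reduction to heat equations}
From now on $U_0\in L^1(\R)$, and $t\ge1$ unless stated otherwise. Let
\[
\rho_k(x,t)=\|U_k(t)\|_{L^\infty(x-1,x+1)}.
\]
Then $\|\rho_k\|\le C\cE_k^{1/2}$, and each $\rho_k$ is bounded by Lemma~\ref{lem:smooth} with $\tau=1$. We give $U_j$ and $\rho_j$ the \textit{order} $j+1$, and add orders in products. For $k\ge1$, the symbol $\cO_k$ denotes a function bounded by a constant times a finite sum of products of the $\rho_j$ of order at least $k$. The symbol $\cO_0$ denotes a bounded function.

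Let $\cA_k$ be the set of finite sums of terms $h(w)f$, where $h$ is smooth and $f$ is a monomial in the $w_j$ and $u_j$ of order at least $k$. Then $\partial_t\cA_k\subset\cA_{k+1}$ and $\sigma-w\in\cA_2$. Let $\osc f(x)$ be the oscillation of $f$ on $(x-1,x+1)$. Fix a symmetric compact interval $\cK$ containing all $[a_j-1,a_j+1]$.

\begin{lem}\label{lem:order}
Let $f\in\cA_k$ with $k\ge1$, let $\varphi\in C_c^\infty(-1,1)$, and let $l\ge1$. Then $\osc f=\cO_{k+1}$. Moreover, $\partial_x^l(\varphi*f)$ is $\cO_{k+1}$ everywhere and $\cO_{k+l}$ outside $\cK$. Finally, $\osc U\le C\rho_1$.
\end{lem}

\begin{proof}
Replace $h(w)$ by $h(0)$ and $w_j$ by $\partial_t^j\sigma$. This gives $f=f_0+f_1$, where $f_1\in\cA_{k+1}$ and $f_0$ is a polynomial in the $\partial_t^j\sigma$ and $u_j$. By~\eqref{eq:sigma}, $\partial_xf_0\in\cA_{k+1}$ on $\R_*$, and the jumps of $f_0$ in $(x-1,x+1)$ are $\cO_{k+1}$. This proves the bound on $\osc f$, and hence the first bound on $\partial_x^l(\varphi*f)$. Outside $\cK$ we have $\partial_x(\varphi*f)=\varphi*\partial_xf_0+\varphi'*f_1$, and the second bound follows by induction on $l$. For the last claim, use $\osc u+\osc\sigma\le C\rho_1$ and $p(v)=p(1)-\sigma+2w_1/v$.
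\end{proof}

Fix an even nonnegative $\chi\in C_c^\infty(-1,1)$ of integral one, and put
\[
q_\pm=\chi*u_\pm,\qquad b=\frac\kappa2\sum_jm_jV_j(t)\chi(x-a_j),\qquad L_\pm=\partial_t\pm\partial_x-\partial_x^2.
\]
The function $b$ is supported in $\cK$, and $|\partial_x^l\partial_t^kb|\le C\rho_k$. We also have
\begin{equation}\label{eq:recover}
\rho_0\le C(|q_+|+|q_-|+\osc U),\qquad |u_\pm-q_\pm|+|q_{\pm,x}|\le C\osc U.
\end{equation}
Convolving~\eqref{eq:sigma} with $\chi$ gives
\begin{equation}\label{eq:transport}
(\partial_t\pm\partial_x)q_\pm=\frac\kappa2\partial_x\chi*(\sigma-w)-b_t.
\end{equation}
For $t\ge0$, define
\[
P_\pm(x,t)=\int_{-\infty}^x(q_\pm+b)(y,0)\,dy+\frac\kappa2\int_0^t\chi*(\sigma\mp u)(x,s)\,ds.
\]
The last term is bounded in $H^1(\R)$ locally in time. So $P_\pm$ is bounded locally in time, $P_{\pm,x}=q_\pm+b$, $P_\pm(-\infty,t)=0$, and $P_\pm(\infty,t)=M_\pm$. Since $\kappa\chi*w=q_--q_+$ and $\kappa\chi*u=q_++q_-$, we obtain
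\begin{equation}\label{eq:qP}
L_\pm q_\pm=F_{\pm,x}-b_t,\qquad L_\pm P_\pm=F_\pm\pm b-b_x,
\end{equation}
where
\[
F_\pm=q_{\mp,x}-\frac12(q_+-q_-)^2+R,\qquad R=\frac\kappa2\chi*(N+\kappa w^2)-\frac{\kappa^2}2\bigl(\chi*w^2-(\chi*w)^2\bigr).
\]

To keep track of the terms that contain $q_+$, we write $\cO_k^+$ for a function bounded by
\[
\cO_{k+1}+\sum_{j=0}^{k-1}|\partial_x^jq_+|\,\cO_{k-1-j}.
\]
Outside $\cK$, such a function is $\cO_k$. With $c_0=-p'''(1)/6$, we have $N+\kappa w^2-c_0w^3+2ww_1\in\cA_4$. The last bracket in $R$ equals
\[
\frac12\iint\chi(x-y)\chi(x-y')(w(y)-w(y'))^2\,dydy',
\]
so it is $\cO_4$ together with its $x$-derivatives. Lemma~\ref{lem:order} therefore gives $R=\cO_3$ and
\begin{equation}\label{eq:R}
R=\frac{c_0}{2\kappa^2}q_-^3-\frac1\kappa q_-q_{-,x}+\cO_3^+,\qquad \partial_x^lR=\cO_4\quad(l\ge1).
\end{equation}

We now correct $P_+$ so as to remove the sources of order two and three that involve only $q_-$. Let $4c_1=1/\kappa-1$, $2c_2=5/12-c_0/(2\kappa^2)$, and $\eta(q)=q^2/4+c_2q^3$. Put
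\begin{gather*}
W=P_+-\frac12q_-+c_1q_-^2+\int_{-\infty}^x\eta(q_-)\,dy,\qquad \zeta=W_x-b,\\
Y=W-\frac12P_-\zeta,\qquad Z=e^{-Y/2},\qquad z=Z_x+\frac12Zb.
\end{gather*}

\begin{prop}\label{prop:normal}
There is a function $S$ with
\begin{equation}\label{eq:S}
S=q_{-,x}\bigl(\tfrac12q_{-,x}+\cO_2^+\bigr)+\ind\cO_3=q_{-,x}\cO_2+\ind\cO_3
\end{equation}
such that, with $\Sigma=\int_{-\infty}^xS\,dy$,
\begin{equation}\label{eq:W}
L_+W+\bigl(\tfrac12W_x-q_-\bigr)W_x=b-b_x-\Sigma+g_0.
\end{equation}
If $P_\pm$ are bounded on $\R\times[1,\infty)$, then $C^{-1}\le Z\le C$ and
\begin{gather}
|z|\le C\rho_0,\qquad q_+=-2z/Z+\cO_2,\label{eq:zq}\\
L_+Z=\tfrac12Z\Sigma-\tfrac12Z(b-b_x)+g,\label{eq:Z}\\
L_+z=f+g_x,\qquad f=\tfrac12\Sigma z+\tfrac12ZS+\ind\cO_2.\label{eq:z}
\end{gather}
The functions $g_0$ and $g$ are $\cO_3^+$ outside $\cK$ and $\cO_2$ on $\cK$.
\end{prop}

\begin{proof}
Let $F=F_-+q_-^2/2=q_{+,x}+q_+q_--q_+^2/2+R$. Then $F=\cO_2^+$ and $L_-q_-=-q_-q_{-,x}+F_x-b_t$. Hence
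\[
L_-\eta(q_-)=\partial_x\bigl(\eta'(q_-)F-\tfrac16q_-^3-\tfrac34c_2q_-^4\bigr)-S,
\]
where $S=\eta''(q_-)q_{-,x}(q_{-,x}+F)+\eta'(q_-)b_t$. This function satisfies~\eqref{eq:S}. Using $L_+=L_-+2\partial_x$, we find outside $\cK$ that
\begin{align*}
L_+P_+&=q_{-,x}-\tfrac12q_+^2+q_+q_--\tfrac12q_-^2+R,\\
L_+\bigl(-\tfrac12q_-+c_1q_-^2\bigr)&=-q_{-,x}+\bigl(\tfrac12+4c_1\bigr)q_-q_{-,x}+\cO_3^+,\\
L_+\int_{-\infty}^x\eta(q_-)\,dy&=\tfrac12q_-^2+\bigl(2c_2-\tfrac16\bigr)q_-^3-\Sigma+\cO_3^+.
\end{align*}
Since $\zeta=q_+-\frac12q_{-,x}+\frac14q_-^2+2c_1q_-q_{-,x}+c_2q_-^3$, we also have
\[
\bigl(\tfrac12\zeta-q_-\bigr)\zeta=\tfrac12q_+^2-q_+q_-+\tfrac12q_-q_{-,x}-\tfrac14q_-^3+\cO_3^+.
\]
The sum of the four right-hand sides is
\[
-\Sigma+R+(1+4c_1)q_-q_{-,x}+\bigl(2c_2-\tfrac5{12}\bigr)q_-^3+\cO_3^+,
\]
which is $-\Sigma+\cO_3^+$ by~\eqref{eq:R}. On $\cK$, all terms other than $b-b_x-\Sigma$ are $\cO_2$ by Lemma~\ref{lem:order}. This proves~\eqref{eq:W}.

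Now let $P_\pm$ be bounded. Then $Y$ is bounded, and
\[
-2z/Z=Y_x-b=\zeta-\tfrac12(q_-+b)\zeta-\tfrac12P_-\zeta_x,
\]
which gives~\eqref{eq:zq}. Outside $\cK$,
\[
L_+q_+=q_{-,xx}-q_-q_{-,x}+\cO_3^+,\qquad L_+\bigl(-\tfrac12q_{-,x}+\tfrac14q_-^2\bigr)=-q_{-,xx}+q_-q_{-,x}+\cO_4.
\]
So $L_+\zeta=\cO_3^+$ there, and
\[
L_+(P_-\zeta)=P_-L_+\zeta+\zeta(2q_-+F_-)-2q_-\zeta_x=2q_-\zeta+\cO_3^+,\qquad Y_x^2=\zeta^2+\cO_3^+.
\]
It follows that $L_+Y+Y_x^2/2-(b-b_x)+\Sigma$ is $\cO_3^+$ outside $\cK$. As before, it is $\cO_2$ on $\cK$. Since $L_+Z=-\frac12Z(L_+Y+Y_x^2/2)$, we get~\eqref{eq:Z}.

Finally, differentiate~\eqref{eq:Z} and add
\[
\tfrac12L_+(Zb)=\tfrac12Zb_t+\tfrac12Z(b-b_x)_x+\tfrac12bL_+Z-Z_xb_x.
\]
The terms $Z(b-b_x)_x$ cancel, and~\eqref{eq:z} follows.
\end{proof}

\subsection{Decay estimates for large data}\label{sec:decay}
Let $G(x,t)=H(x-t,t)$ be the fundamental solution of $L_+$. We shall use the elementary formula
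\begin{equation}\label{eq:transversal}
\int_0^\infty H(x-a\tau,\tau)\,d\tau=a^{-1}\min\{1,e^{ax}\}\qquad(a>0).
\end{equation}

\begin{prop}\label{prop:decay}
The functions $P_\pm$ are bounded. For $k\ge1$ and $t\ge1$,
\begin{equation}\label{eq:decay}
\|\cO_k\|_\infty\le Ct^{-k/2},\qquad \|\cO_k\|\le Ct^{1/4-k/2},\qquad \|\Sigma\|_\infty\le Ct^{-3/2}.
\end{equation}
In particular, Theorem~\ref{thm:1}(ii) holds.
\end{prop}

\begin{proof}
\textit{Step 1: Cubic terms.} Let $A(t)=1+\|P_+(t)\|_\infty+\|P_-(t)\|_\infty$. The function $\bar P_\pm=P_\pm-\int_{-\infty}^xb\,dy$ is a primitive of $q_\pm$ bounded by $CA$. From $\int q_\pm^4=-3\int\bar P_\pm q_\pm^2q_{\pm,x}$ we get
\[
\|q_\pm\|_4^2\le CA\|q_{\pm,x}\|,\qquad \|q_\pm\|_\infty^3\le3\|q_\pm\|_4^2\|q_{\pm,x}\|\le CA\|q_{\pm,x}\|^2.
\]
Also $\|\osc U\|^2+\|\osc U\|_\infty^2\le C(\|\nabla w\|_\mu^2+\|u_x\|^2)\le C\min\{1,\cD\}$. So~\eqref{eq:recover} gives
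\begin{equation}\label{eq:cubic}
\|q_{\pm,x}\|\le C\cD^{1/2},\qquad \|\rho_0\|_4^2\le CA\cD^{1/2},\qquad \|\rho_0\|_\infty^3\le CA\cD.
\end{equation}
The last bound is linear in $A$ and its coefficient is integrable in time. This replaces smallness.

\textit{Step 2: An intrinsic time scale.} Choose $T_1\ge T_0$ so that $\int_{T_1}^\infty\cD\le1/4$ and, for $t\ge T_1$, $\|U\|_\infty\le1/4$ and $|W_x/2-q_-|\le1/2$. Define $\lambda(t)$ by
\[
\lambda'=-\lambda^3+\cD+\|U\|_\infty^3,\qquad \lambda(T_1)=1/4.
\]
Then $0<\lambda\le1/2$ and $(\lambda^{-2})'\le2$. By~\eqref{eq:cubic},
\begin{equation}\label{eq:lambda}
\int_{T_1}^t\lambda^3\,ds\le C+C\int_{T_1}^tA\cD\,ds.
\end{equation}
Let $t\ge T:=T_1+8$ and $\tau=\lambda(t)^{-2}/4$. Then $1\le\tau\le t-T_1$, and $\lambda\le\sqrt2\lambda(t)$ on $[t-\tau,t]$. Integrating the equation for $\lambda$ over this interval shows that Lemma~\ref{lem:smooth} applies with $K=1$. Hence $\|\rho_k\|_\infty\le C\lambda^{k+1}$ and $\|\rho_k\|\le C\lambda^{k+1/2}$ for $k\ge1$. With~\eqref{eq:cubic} and~\eqref{eq:S}, we obtain
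\begin{equation}\label{eq:O3}
\|\cO_2\|\le C(\lambda^{3/2}+A\cD^{1/2}),\qquad \|\cO_3\|_\infty+\|S\|_1\le C(\lambda^3+A\cD).
\end{equation}

\textit{Step 3: Boundedness of the primitives.} By~\eqref{eq:W} and~\eqref{eq:O3}, for $t\ge T$,
\[
|W_t+\beta W_x-W_{xx}|\le C\ind+C(\lambda^3+A\cD),\qquad \tfrac12\le\beta(x,t)\le\tfrac32.
\]
The bounded positive function $\varphi=1+\tanh(x/8)$ satisfies $\beta\varphi'-\varphi''\ge\varphi'/4>0$. The maximum principle for bounded solutions gives
\[
|W(x,t)|\le\|W(T)\|_\infty+C\varphi(x)+C\int_T^t(\lambda^3+A\cD)\,ds.
\]
The difference $W-P_+$ is bounded. Under~\eqref{eq:refl}, $P_+(x,t)$ becomes $P_-(-x,t)-M_-$, so $P_-$ obeys the same estimate. Thus $A(t)\le C+C\int_{T_1}^tA\cD\,ds$ by~\eqref{eq:lambda}, and $A$ is bounded by Gronwall's inequality.

\textit{Step 4: Decay of the energy.} Now $\ell=\lambda+\cD^{1/3}$ belongs to $L^3(T,\infty)$, and Steps~1 and~2 give
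\[
\|\cO_1\|_\infty\le C\ell,\qquad \|\cO_3\|\le C\ell^{5/2},\qquad \|S\|_1\le C\ell^3.
\]
Equation~\eqref{eq:Z} has the form $L_+Z=Z\Sigma/2+\cO_3+\ind\cO_1$. The Duhamel integral over $[T,t]$ of the last two terms has $L^2$-norm at most
\[
C\int_T^t\ell^{5/2}\,ds+C\Bigl(\int_T^t\ell^2\,ds\Bigr)^{1/2}\le Ct^{1/6}.
\]
For the localized term we used Schur's test, with $\int G\,dx=1$ and $\int_0^\infty G\,dt\le1$.

For $h\ge1$, let $\Delta_hZ=Z(\cdot+h)-Z$. Then $\|\Delta_h(Z\Sigma)\|\le C\ell^3(\|\Delta_hZ\|+h^{1/2})$. The difference $Y-\bar P_+$ is the sum of a function bounded in $L^2$ and a function of bounded variation, uniformly in time. So $\|\Delta_h(Y-\bar P_+)\|\le Ch^{1/2}$. By the definition of $P_+$, we also have $\|\Delta_hZ(T)\|\le Ch^{1/2}$. Duhamel's formula and Gronwall's inequality now give
\[
\|\Delta_h\bar P_+(t)\|\le C\|\Delta_hZ(t)\|+Ch^{1/2}\le C(h^{1/2}+t^{1/6}).
\]
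Since $\|q_+\|\le h^{-1}\|\Delta_h\bar P_+\|+h\|q_{+,x}\|$, and likewise for $q_-$,
\[
E\le C(\|q_+\|^2+\|q_-\|^2+\cD)\le C(h^{-1}+t^{1/3}h^{-2}+h^2\cD).
\]
Take $h$ to be a small fixed multiple of $\sqrt t$. Proposition~\ref{prop:global} then gives $E'+E/t\le Ct^{-3/2}$ for large $t$, so $E\le Ct^{-1/2}$.

By~\eqref{eq:cubic}, Lemma~\ref{lem:smooth} now applies with $\tau=t/2$ for large $t$. This gives the required bounds on $\rho_k$ for $k\ge1$. For $\rho_0$, use $\|\rho_0\|^2\le CE$, inequality~\eqref{eq:recover}, and $\|q_\pm\|_\infty^2\le C\|q_\pm\|\|\rho_1\|$. The bound on $\Sigma$ follows from~\eqref{eq:S}.
\end{proof}

\subsection{Pointwise estimates}
From now on we assume~\eqref{eq:data}. We prepare three lemmas. The first transfers pointwise bounds to time derivatives.

\begin{lem}\label{lem:interp}
Suppose that $|\partial_t^k\phi(x,t)|\le C_kt^{-(k+1)/2}$ for all $k\ge0$ and $t\ge1$. Let $t\ge2$, and suppose that $|\phi(x,s)|\le at^{-1/2}$ for $t-\sqrt t/2\le s\le t$. Then
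\[
|\partial_t^k\phi(x,t)|\le C_{k,\beta}\,a^\beta t^{-(k+1)/2}\qquad(k\ge0,\ 0<\beta<1).
\]
\end{lem}

\begin{proof}
Apply $\|h\|_{C^k}\le C\|h\|_{C^0}^{1-k/l}\|h\|_{C^l}^{k/l}$ on $[0,1]$, with $l$ large, to $h(s)=\sqrt t\,\phi(x,t-s\sqrt t/2)$. Here $\|h\|_{C^l}\le C$ and $\|h\|_{C^0}\le\min\{a,C\}$.
\end{proof}

The second lemma deals with very large $|x|$.

\begin{lem}\label{lem:far}
There are $K>0$ and $K_0\ge3$ such that $\rho_0\le C(1+t)^K(1+|x|)^{-\gamma}$ for $t\ge0$, and $\rho_0\le C|x|^{-\gamma}$ for $t\ge2$ and $|x|\ge t^{K_0}$.
\end{lem}

\begin{proof}
Let $\mathbb G$ be the fundamental matrix of $w_t=u_x$, $u_t=w_x+2u_{xx}$, and let $\mathbb G_2$ be its second column. By~\cite[Theorem~5.8]{LZ97}, in the form recorded in~\cite[Section~3.1]{K22a},
\[
\mathbb G=e^{-t/2}\delta(x)\begin{pmatrix}1&0\\0&0\end{pmatrix}+O(\Xi),\qquad \partial_x\mathbb G_2=-\frac12e^{-t/2}\delta(x)\begin{pmatrix}1\\0\end{pmatrix}+O(t^{-1/2}\Xi),
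\]
where $\Xi=t^{-1/2}\sum_\pm e^{-(x\mp t)^2/(Ct)}$. Regarding~\eqref{eq:sigma} as an equation for distributions on $\R$, we have
\begin{equation}\label{eq:duhamel}
U(t)=\mathbb G(t)*U_0+\int_0^t\Bigl(\partial_x\mathbb G_2(t-s)*N(s)-\sum_jm_j\mathbb G_2(\cdot-a_j,t-s)V_j'(s)\Bigr)ds.
\end{equation}
Let $\Upsilon=\|w\|_\infty+\|u_x\|_\infty$. Then $|N|\le C\Upsilon|w|$ and $|V_j'|\le C\Upsilon$. Moreover, $\Upsilon^4\le C(1+\cD)$, and $\Upsilon(s)\le Cs^{-1/2}$ for $s\ge1$.

Fix $t_*\ge1$ and $J\ge1$, and let $\varphi(x)=\min\{(1+|x|/t_*)^\gamma,J\}$. Then $\varphi(x)\le\varphi(y)(1+|x-y|/t_*)^\gamma$. For $t\le t_*$, the function $(1+|x|/t_*)^\gamma\Xi$ has $L^1$-norm $O(1)$ and $L^\infty$-norm $O(t^{-1/2})$. So $\mathcal N=1+\|\varphi U\|_\infty$ satisfies
\[
\mathcal N(t)\le C+C\int_0^t(t-s)^{-1/2}\Upsilon\mathcal N\,ds\le C+Ct^{1/4}\Bigl(\int_0^t\Upsilon^4\mathcal N^4\,ds\Bigr)^{1/4}\qquad(t\le t_*),
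\]
with $C$ independent of $t_*$ and $J$. Since $\int_0^t(1+s)\Upsilon^4\,ds\le C\log(2+t)$, Gronwall's inequality for $\mathcal N^4/(1+t)$ bounds $\mathcal N$ by a power of $2+t$. Letting $J\to\infty$ with $t_*=\max\{1,t\}$ proves the first claim.

It follows that $|N(y,s)|\le C\Upsilon(s)(1+|y|)^{-\gamma}$ for $s\le2$. For $s\ge2$, Lemma~\ref{lem:interp} with $\phi=w$ and $\beta=1/2$ gives $|N|\le Cs^{K'}(1+|y|)^{-3\gamma/2}$ for some $K'$. Hence, for $t\ge2$ and $|x|\ge4t$, formula~\eqref{eq:duhamel} yields
\[
|U(x,t)|\le C|x|^{-\gamma}+Ct^{K'+1}|x|^{-3\gamma/2}+Ce^{-|x|/C}.
\]
This proves the second claim when $K_0$ is large.
\end{proof}

The third lemma contains the convolution estimates. Put
\begin{gather*}
\varpi(\xi,t)=t^{(\gamma-1)/2}(|\xi|+\sqrt t)^{-\gamma},\qquad \omega_\pm(x,t)=\varpi(x\mp t,t),\qquad \omega=\omega_++\omega_-,\\
r_\pm=|x\mp t|+\sqrt t,\qquad \psi=r_+^{-\gamma}\min\{r_+,t\}^{\gamma-3/2}.
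\end{gather*}
The integral of $\varpi(\cdot,t)$ does not depend on $t$, and
\begin{equation}\label{eq:psi}
t^{-1/2}\omega_\pm=t^{\gamma/2-1}r_\pm^{-\gamma},\qquad r_+^{-\gamma}\le\psi\le\min\{r_+^{-3/2},\,t^{\gamma/2-1}\omega_+\}.
\end{equation}
For $t\ge2$, define
\[
\cJ[\phi](x,t)=\int_2^t\int_\R[G(x-y,t-s)-G(x,t)]\phi(y,s)\,dyds.
\]

\begin{lem}\label{lem:conv}
\begin{enumerate}[label=(\alph*)]
\item If $1\le s\le t$ and $|\phi|\le\varpi(\cdot,s)$, then
\[
\Bigl|H(t-s)*\phi(\xi)-H(\xi,t)\int\phi\Bigr|\le Cs^{(\gamma-1)/2}(|\xi|+\sqrt t)^{-\gamma}.
\]
\item If $3/2\le a\le\gamma$ and $|\phi(y,s)|\le s^{-3/2}\omega_++s^{-a}(\omega_-+\ind)$, then
\[
|\cJ[\phi]|\le Cr_+^{-\gamma}\min\{r_+,t\}^{\gamma-a}.
\]
\item Let $|\phi(y,s)|\le(s+|y|)^\eps(s^{-1}\omega_++s^{-3/2}\omega_-)+s^{-\gamma}\ind$, with $K_0\eps<1-\gamma/2$. For $|x|\le t^{K_0}$, the integral $\int_2^tG_x(t-s)*\phi(s)\,ds$ is $O(\psi)$. If also $x\ge-t/2$, it is $O(r_+^{-\gamma})$.
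\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi=x-t$ and $r=|\xi|+\sqrt t$. We have $H(\cdot,2\tau)\le C\varpi(\cdot,\tau)$ and
\begin{equation}\label{eq:semigroup}
\varpi(t-s)*\varpi(s)\le C\varpi(t).
\end{equation}
Indeed, one of the two factors is $O(t^{-1/2})$, which suffices for $|\xi|\le\sqrt t$. For $|\xi|\ge\sqrt t$, use that one of the two arguments is at least $|\xi|/2$ in modulus. We also use $H\le Cr^{-1}$, $|H_\xi|\le Cr^{-2}$, and $|H_t|\le Cr^{-3}$.

(a) For $s\ge t/2$, this follows from~\eqref{eq:semigroup}. Let $s\le t/2$, and let $\xi'$ be the variable of integration. On $|\xi'|\ge r/2$, each of the two terms satisfies the bound separately. On $|\xi'|\le r/2$, use $|H(\xi-\xi',t-s)-H(\xi,t)|\le C(|\xi'|+\sqrt s)r^{-2}$ and $\gamma<2$.

(b) Split $\phi$ into three parts according to its bound. By~(a), the $\omega_+$ part contributes at most $Cr^{-\gamma}\int_2^ts^{\gamma/2-2}\,ds\le Cr^{-\gamma}$.

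In the variable $\xi'=y-s$, the other two parts are centered at $-2s$ and $-s$. First let $s\le r/8$. Apply~(a) around these centers; for the last part, use $\ind\le C\varpi(\cdot,1)$ and the times $1$ and $t-s+1$. This replaces the kernel by $H(\xi+2s,t)$ and $H(\xi+s,t-s+1)$, respectively, with a total error $O(r^{-\gamma})$. Both kernels differ from $H(\xi,t)$ by $O(sr^{-2})$, and
\[
r^{-2}\int_0^{\min\{r,t\}}s^{1-a}\,ds\le Cr^{-\gamma}\min\{r,t\}^{\gamma-a}.
\]
The range $s\ge r/8$ occurs only if $r\le8t$. By~\eqref{eq:semigroup} and~\eqref{eq:transversal},
\[
\int_2^tG(t-s)*(\omega_-(s)+\ind)\,ds\le C\int_\R\varpi(\xi+2s,t)\,ds+C\le C.
\]
So this range contributes at most $Cr^{-a}+CH(\xi,t)r^{1-a}\le Cr^{-a}$.

(c) Absorbing a power of $|x-y-(t-s)|/\sqrt{t-s}$ in the Gaussian, we have
\[
(s+|y|)^\eps|G_x(x-y,t-s)|\le Ct^{K_0\eps}(t-s)^{-1/2}H(x-y-(t-s),2(t-s)).
\]
By~\eqref{eq:semigroup}, the $\omega_+$ part, and the other parts for $s\le r/8$, contribute at most
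\[
Ct^{K_0\eps}\omega_+(x,t)\int_2^t(t-s)^{-1/2}s^{-1}\,ds\le Cr^{-\gamma}.
\]
Let $s\ge r/8$, so that $r\le8t$. The $\ind$ part contributes $O(r^{-\gamma})$, since $\int_0^\infty|G_x(\tau)|*\ind\,d\tau\le C$. The $\omega_-$ part contributes at most
\[
Ct^{K_0\eps}r^{-3/2}\int_0^t\tau^{-1/2}\varpi(x+t-2\tau,t)\,d\tau.
\]
Splitting at $\tau=\sqrt t$ shows that the integral is $O(t^{-1/4})$. If $x\ge-t/2$, splitting at $\tau=t/8$ shows that it is $O(t^{-1/2})$. Both claims follow.
\end{proof}

Let $z_+=z$, and let $z_-(x,t)$ be the function $z$ of the reflected solution evaluated at $(-x,t)$. Put $\bar Z(x,t)=\bar Z_{M_+}((x-t)/\sqrt t)$ and $\bar z=\bar Z_x=(e^{-M_+/2}-1)G$, so that $\theta_+=-2\bar z/\bar Z$.

\begin{prop}\label{prop:pointwise}
For $t\ge2$, we have $\rho_0\le C\omega$, $|z_\pm|\le C\omega_\pm$, and $|z-\bar z|\le C\psi$.
\end{prop}

\begin{proof}
Fix $t_*\ge2$. By Lemma~\ref{lem:far} and~\eqref{eq:zq}, the quantity
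\[
\cM=1+\sup_{x\in\R,\ 1\le t\le t_*}\Bigl(\frac{\rho_0}\omega+\frac{|z_+|}{\omega_+}+\frac{|z_-|}{\omega_-}\Bigr)
\]
is finite. In what follows, $2\le t\le t_*$, and constants do not depend on $t_*$. The weights change by a bounded factor on $[t-\sqrt t/2,t]$. Applying Lemma~\ref{lem:interp} to one factor of a product and~\eqref{eq:decay} to the others gives $|\cO_k|\le Ct^{-k/2}(\cM\sqrt t\,\omega)^\beta$. Take first $\beta=1/2$, and then $\beta$ close to $1$. Since $\sqrt t\,\omega\ge C^{-1}(t+|x|)^{-2}$, we get
\begin{equation}\label{eq:pw}
|\cO_2|^2\le C\cM t^{-3/2}\omega,\qquad |\cO_k|\le C\cM(t+|x|)^\eps t^{(1-k)/2}\omega,\qquad \ind|\cO_2|\le C\cM t^{-\gamma}.
\end{equation}
The third bound follows from the second because $\omega\le Ct^{-(\gamma+1)/2}$ on $\cK$.

By~\eqref{eq:zq}, \eqref{eq:pw}, and Lemma~\ref{lem:interp},
\[
|\partial_t^jq_+|\le C\cM(t+|x|)^\eps t^{-j/2}(\omega_++t^{-1/2}\omega_-).
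\]
Here the case $j=0$ also holds for $1\le t\le2$, where $\omega_+$ and $\omega_-$ are comparable. Outside $\cK$, equation~\eqref{eq:transport} and Lemma~\ref{lem:order} give $\partial_x^jq_+=(-\partial_t)^jq_++\cO_{j+2}$. Therefore
\begin{equation}\label{eq:pw+}
|\cO_k^+|\le C\cM(t+|x|)^\eps t^{(1-k)/2}(\omega_++t^{-1/2}\omega_-)
\end{equation}
outside $\cK$. For $k=2$, this also holds on $\cK$, by~\eqref{eq:pw}.

Up to a factor $C\cM$, the function $f$ in~\eqref{eq:z} now satisfies the hypothesis of Lemma~\ref{lem:conv}(b) with $a=3/2$, and $g$ satisfies that of Lemma~\ref{lem:conv}(c). Let $\mathfrak m(t)=\int z(x,t)\,dx$. Since $\mathfrak m'=\int f\,dx$, Duhamel's formula can be written as
\begin{equation}\label{eq:zD}
z=\mathfrak m(t)G+\bigl[G(t-2)*z(2)-\mathfrak m(2)G(t)\bigr]+\cJ[f]+\int_2^tG_x(t-s)*g(s)\,ds.
\end{equation}
The bracket is $O(r_+^{-\gamma})$ by Lemmas~\ref{lem:far} and~\ref{lem:conv}(a). We have $Y(-\infty,t)=0$ and $Y(\infty,t)=M_++\int\eta(q_-)\,dx$. So~\eqref{eq:decay} gives
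\[
\mathfrak m(t)=Z(\infty,t)-1+\frac12\int Zb\,dx=e^{-M_+/2}-1+O(t^{-1/2}).
\]
We conclude that $|z-\bar z|\le C\cM\psi$ for $|x|\le t^{K_0}$. For larger $|x|$, this holds by Lemma~\ref{lem:far}.

By~\eqref{eq:psi} and reflection, $|z_\pm|\le C(1+\cM t^{\gamma/2-1})\omega_\pm$. By~\eqref{eq:recover} and~\eqref{eq:zq}, $\rho_0\le C(|z_+|+|z_-|)+\cO_2$. Using~\eqref{eq:pw} for $|x|\le t^{K_0}$ and Lemma~\ref{lem:far} elsewhere, we obtain
\[
\frac{\rho_0}\omega+\frac{|z_+|}{\omega_+}+\frac{|z_-|}{\omega_-}\le C+C\cM t^{\gamma/2-1}.
\]
Choose $t_0\ge2$ with $Ct_0^{\gamma/2-1}\le1/2$. On $[1,t_0]$, the left-hand side is bounded by Lemma~\ref{lem:far}. Hence $\cM\le C+\cM/2$, and $\cM$ is bounded independently of $t_*$.
\end{proof}

From now on,~\eqref{eq:pw} and~\eqref{eq:pw+} hold for all $t\ge2$ without the factor $\cM$.

\begin{proof}[Proof of Theorem~\ref{thm:1}(iii)]
Integrating $|z-\bar z|\le Cr_+^{-3/2}$ from $-\infty$ gives
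\begin{equation}\label{eq:ZZ}
|Z-\bar Z|\le Ct^{-1/4}.
\end{equation}
So~\eqref{eq:zq} and~\eqref{eq:recover} give $|q_+-\theta_+|+|u_+-\theta_+|\le Cr_+^{-3/2}+\cO_2$. For $|x|\le t^{K_0}$, estimates~\eqref{eq:decay}, \eqref{eq:pw}, and~\eqref{eq:psi} show that $|\cO_2|\le C\min\{t^{-1},r_+^{-3/2}+r_-^{-3/2}\}$. Using Lemma~\ref{lem:far} for larger $|x|$, we obtain
\begin{equation}\label{eq:qtheta}
|q_+-\theta_+|+|u_+-\theta_+|\le C\Phi_+\qquad(t\ge2).
\end{equation}
Replacing $t$ by $t+1$ changes $\theta_+$ by $O(\Phi_+)$ and $\Phi_+$ by a bounded factor. Lemma~\ref{lem:far} covers $0\le t\le2$, and reflection gives the estimate for $u_-$.
\end{proof}

\subsection{Asymptotic expansion of the velocities}
Let $D_\pm(t)=\|q_{\pm,x}(t)\|^2$, which is $O(t^{-3/2})$. Estimate~\eqref{eq:pw+} with $k=2$ and its reflection give
\begin{equation}\label{eq:tail}
\|q_{\pm,x}(t)\|_{L^2(|x\mp t|\ge t/4)}\le Ct^{\eps-5/4}.
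\end{equation}
By Lemma~\ref{lem:order}, $\kappa u_x=q_{+,x}+q_{-,x}+\cO_3$. Hence
\begin{equation}\label{eq:Dphys}
D_\pm(t)=\kappa^2\int_{\pm x>0}u_x^2\,dx+O(t^{\eps-2}).
\end{equation}

We first isolate the leading source in~\eqref{eq:z}. We claim that
\[
|f-\tfrac14q_{-,x}^2|\le Ct^{-3/2}\omega_++Ct^{-\gamma}(\omega_-+\ind).
\]
The terms $\Sigma z$ and $\ind\cO_2$ satisfy this bound. For $x\notin[-2t,0]$ we have $\omega_-\le C\omega_+$, and~\eqref{eq:pw} suffices. Let $x\in[-2t,0]$. Integrating $|z|\le C\omega_+$ gives
\begin{equation}\label{eq:Z1}
|Z-1|\le Ct^{(1-\gamma)/2}\qquad(x\le t/2).
\end{equation}
So $|(Z-1)q_{-,x}^2|\le Ct^{-1-\gamma/2}\omega_-$. Also $|q_{-,x}\cO_2^+|\le Ct^{\eps-2}\omega_-$ by~\eqref{eq:pw} and~\eqref{eq:pw+}. In view of~\eqref{eq:S}, the claim follows.

We insert this in~\eqref{eq:zD} and apply Lemma~\ref{lem:conv}(b) with $a=\gamma$, together with Lemma~\ref{lem:conv}(c). The result is
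\begin{equation}\label{eq:zfine}
z=\bar z+\tfrac14\cJ[q_{-,x}^2]+O(r_+^{-\gamma})\qquad(-t/2\le x\le t^{K_0}).
\end{equation}
The next two lemmas evaluate this formula near the particles and near $x=t$.

\begin{lem}\label{lem:echo}
We have $V_j(t)=(4\kappa)^{-1}(D_+-D_-)(t/2)+O(t^{-\gamma})$.
\end{lem}

\begin{proof}
Let $x\in\cK$ and let $t$ be large, so that $G(x,t)$ is exponentially small. Put $\phi(y,s)=q_{-,x}(y-s,s)^2$. Then~\eqref{eq:zfine} becomes
\[
z(x,t)=\frac14\int_2^t\int_\R H(x-y+2s-t,t-s)\phi(y,s)\,dyds+O(t^{-\gamma}).
\]
Let $\Omega=\{|y|\le t/8,\ |s-t/2|\le t/8\}$. The part of the complement of $\Omega$ where $|2s-t-y|\ge t/16$ contributes $O(e^{-t/C})$. On the rest of the complement, $|y|\ge t/8$ and $|y-2s|\ge t/2$. There $\phi\le Cs^{\gamma/2-2}t^{-\gamma}$ by~\eqref{eq:pw}, so the contribution is $O(t^{-\gamma})$.

On $\Omega$ we have $y-s\le-t/4$. By~\eqref{eq:transport}, Lemma~\ref{lem:order}, and~\eqref{eq:pw},
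\[
|\partial_s\phi|=2|q_{-,x}(\partial_t-\partial_x)q_{-,x}|=\cO_2\cO_4\le Ct^{\eps-2}\varpi(y,t)^2.
\]
For $|y|\le t/8$, the integral of the kernel over $|s-t/2|\le t/8$ is $1/2+O(e^{-t/C})$ by~\eqref{eq:transversal}. Its integral against $|s-t/2|$ is $O(|y|+\sqrt t)$. Since $\int(|y|+\sqrt t)\varpi(y,t)^2\,dy\le C$, replacing $\phi(y,s)$ by $\phi(y,t/2)$ costs $O(t^{\eps-2})$. With~\eqref{eq:tail}, we find
\[
z(x,t)=\tfrac18D_-(t/2)+O(t^{-\gamma}).
\]
By~\eqref{eq:zq}, \eqref{eq:pw}, and~\eqref{eq:Z1}, $q_+=-D_-(t/2)/4+O(t^{-\gamma})$ on $\cK$. By reflection, $q_-=D_+(t/2)/4+O(t^{-\gamma})$ there. Finally, $\kappa u=q_++q_-+\cO_2$.
\end{proof}

For a function $\phi$ on $[2,\infty)$, define
\[
\cT_M[\phi](t)=-t^{-3/2}\int_\R\frac{\vartheta_M'''(y)}{\bar Z_M(y)}\int_2^t\bigl[\cH(y+2s/\sqrt t)-\cH(y)\bigr]\phi(s)\,dsdy.
\]

\begin{lem}\label{lem:rec}
We have
\begin{equation}\label{eq:rec}
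D_\pm(t)=d_1^\pm t^{-3/2}+\cT_{\pm M_\pm}[D_\mp](t)+O(t^{-\gamma}).
\end{equation}
Moreover, for $3/2\le\alpha<2$,
\begin{equation}\label{eq:T}
\cT_M[O(s^{-\alpha})]=O(t^{-1-\alpha/2}),\qquad \cT_M[s^{-\alpha}]=\Gamma_\alpha(M)t^{-1-\alpha/2}+O(t^{-2}).
\end{equation}
\end{lem}

\begin{proof}
Let $t$ be large. By Lemma~\ref{lem:conv}(a) and~\eqref{eq:pw}, we may apply the kernel to the part of $q_{-,x}^2$ in $\{x<0\}$ as if it were concentrated at $x=-s$. The part in $\{x>0\}$ may be treated as if it were concentrated at $x=s$, and its mass is $O(s^{\eps-5/2})$ by~\eqref{eq:tail}. Moving this mass to $x=-s$ changes the kernel by $O(s/\sqrt t)$ in $L^1$. Altogether,
\[
\bigl\|G(t-s)*q_{-,x}^2(s)-D_-(s)H(\cdot-t+2s,t)\bigr\|_1\le Cs^{\gamma/2-2}t^{(1-\gamma)/2}+Cs^{\eps-3/2}t^{-1/2}.
\]
The integral of the right-hand side over $s\ge2$ is $O(t^{(1-\gamma)/2})$.

Now integrate~\eqref{eq:zfine} over $(x,\infty)$ with $x\ge t/2$. Beyond $t^{K_0}$, each of $z$, $\bar z$, and $\cJ[q_{-,x}^2]$ is $O(r_+^{-3/2})$, so this region contributes $O(t^{-1/2})$. Also $Z-\bar Z=O(t^{-1/2})$ at $x=\infty$. Writing $y=(x-t)/\sqrt t$, we obtain
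\begin{equation}\label{eq:Zfine}
Z-\bar Z=\frac14\int_2^t\bigl[\cH(y+2s/\sqrt t)-\cH(y)\bigr]D_-(s)\,ds+O(t^{(1-\gamma)/2})\qquad(x\ge t/2).
\end{equation}
By~\eqref{eq:decay} and~\eqref{eq:ZZ},
\begin{equation}\label{eq:prim}
\int_{-\infty}^x(q_+-\theta_+)=-2\log\frac Z{\bar Z}+O(t^{-1/2})=-2\,\frac{Z-\bar Z}{\bar Z}+O(t^{-1/2}).
\end{equation}
Lemma~\ref{lem:interp} and~\eqref{eq:qtheta} give $\|\partial_t(q_+-\theta_+)\|\le Ct^{\eps-1}$. By~\eqref{eq:transport}, $(\partial_t+\partial_x)q_+=\cO_3+\ind\cO_2$, so $\|(\partial_t+\partial_x)(q_+-\theta_+)\|\le Ct^{-1}$. Thus $\|(q_+-\theta_+)_x\|^2=O(t^{\eps-2})$, and two integrations by parts give
\[
D_+=\|\theta_{+,x}\|^2+2\int_\R\theta_{+,xxx}\Bigl(\int_{-\infty}^x(q_+-\theta_+)\Bigr)dx+O(t^{\eps-2}).
\]
Here $\|\theta_{+,x}\|^2=-\frac12\frac d{dt}\|\theta_+\|^2=d_1^+t^{-3/2}$. The function $\theta_{+,xxx}$ has $L^1$-norm $O(t^{-3/2})$, of which the region $x\le t/2$ carries an exponentially small part. Substituting~\eqref{eq:prim} and~\eqref{eq:Zfine}, and noting that $1+\gamma/2>\gamma$, we get~\eqref{eq:rec} for $D_+$. Reflection gives it for $D_-$.

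The first part of~\eqref{eq:T} follows from $0\le\cH(y+2s/\sqrt t)-\cH(y)\le\min\{1,s/\sqrt t\}$. The same bound shows that extending the inner integral of $\cT_M[s^{-\alpha}]$ to $(0,\infty)$ costs $O(t^{-2})$. So the second part holds with the coefficient $-\int\vartheta_M'''J/\bar Z_M\,dy$, where
\[
J(y)=\int_0^\infty[\cH(y+2s)-\cH(y)]s^{-\alpha}\,ds=\frac{2H(y,1)}{\alpha-1}\int_0^\infty e^{-ys-s^2}s^{1-\alpha}\,ds.
\]
To compute it, let $\theta=t^{-1/2}\vartheta_M(\xi/\sqrt t)$ and $\phi=t^{(1-\alpha)/2}(J/\bar Z_M)(\xi/\sqrt t)$. The function $\phi$ is a quotient of two solutions of the heat equation and satisfies $\phi_t+\theta\phi_\xi=\phi_{\xi\xi}$. Together with Burgers' equation for $\theta$, this gives
\[
\frac d{dt}\int\theta_\xi\phi\,d\xi=2\int\theta_{\xi\xi\xi}\phi\,d\xi.
\]
The integral on the left is a multiple of $t^{-\alpha/2}$. Using $2H(\cdot,1)/\bar Z_M=\vartheta_M/(1-e^{-M/2})$, we find for $M\ne0$ that
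\[
-\int\frac{\vartheta_M'''J}{\bar Z_M}\,dy=\frac\alpha4\int\frac{\vartheta_M'J}{\bar Z_M}\,dy=\frac{\alpha}{4(\alpha-1)(1-e^{-M/2})}\int_\R\int_0^\infty\vartheta_M\vartheta_M'e^{-ys-s^2}s^{1-\alpha}\,dsdy.
\]
An integration by parts in $y$ turns this into~\eqref{eq:Gamma}. For $M=0$, the operator $\cT_M$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Formula~\eqref{eq:echo} follows from Lemma~\ref{lem:echo} and~\eqref{eq:Dphys}. Note that $\alpha_{k+1}=1+\alpha_k/2$ and $1+\gamma/2>\gamma$. Starting from $D_\pm=O(t^{-3/2})$, Lemma~\ref{lem:rec} gives by induction on $l\ge0$
\[
D_\pm(t)=\sum_{k=1}^ld_k^\pm t^{-\alpha_k}+O(t^{-\min\{\alpha_{l+1},\gamma\}}).
\]
Take the least $l$ with $\alpha_{l+1}\ge\gamma$ and apply Lemma~\ref{lem:echo} to obtain~\eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $M>0$, the value $\vartheta_M(y)$ is positive and strictly increasing in $M$. So $\int\vartheta_M^2\,dy$ is even in $M$ and strictly increasing in $|M|$. Therefore $d_1^+-d_1^-$ has the sign of $M_+^2-M_-^2=-\kappa^2\Pi\cV$, which proves~(i).

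In case~(ii), $M_+=M_-=M:=\kappa\Pi/2$. Then $B_1=0$ and
\[
d_2^+-d_2^-=(\Gamma_{3/2}(M)-\Gamma_{3/2}(-M))\,d_1^+.
\]
By~\eqref{eq:Gamma}, $\Gamma_{3/2}(M)$ has the sign of $M$. So $B_2$ has the sign of $M/\kappa$, which is that of $\Pi$.

In case~(iii), $M_+=-M_-$, and~\eqref{eq:coef} gives $d_k^+=d_k^-$ for all $k$.
\end{proof}

\subsection{Concluding remarks}
Our constants depend on the solution through the times $T_0$ and $T_1$. Unlike~\cite{K22b}, we do not bound them by a norm of the data. We have also not extended the refined estimate for the fluid in~\cite[Theorem~2.2]{K22b} to large data; Theorem~\ref{thm:2} obtains and sharpens the resulting decay rates of the particles by another route. Finally, the exponents $\alpha_k$ accumulate at $2$, and the proof uses $\gamma<2$ throughout. The behavior at order $t^{-2}$, and with it the exact rate when $\Pi=0$, remains open.

\end{document}
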